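\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{innerass}{Assumption}
\newenvironment{ass}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title{Triple Differences without Functional Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triple differences (DDD) analysis measures the failure of parallel trends among ineligible units and transfers it, one for one, to eligible units. We show that the transfer rule can be left unspecified and learned from the data. In our model, region-by-time and eligibility-by-time effects are arbitrary increasing maps, and each region-by-eligibility cell has its own latent distribution. We derive the sharp identified set for the counterfactual distribution. Two placebo comparisons are generically necessary and sufficient for point identification. In the analytic case, the transfer rule is identified exactly when two observable placebo maps fail to commute. We give a generically $\sqrt n$-normal estimator and a confidence band that is valid in finite samples without identification. Generically, the band shrinks at rate $n^{-1/2}$. If the data are additive on unknown scales, with $K\ge2$ placebo comparisons, the same band shrinks at rate $n^{-(K-1)/(2K)}$, up to logarithms, for almost all parameter values. No valid procedure improves on this exponent.

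\medskip
\noindent\textbf{JEL:} C14; C21; C23.\\
\textbf{Keywords:} Triple Differences; Changes-in-Changes; Nonseparable Models; Staggered Adoption; Finite-Sample Inference.
\end{abstract}

\section{Introduction}

Parallel trends is a statement about a particular scale. It can hold in levels and fail in logarithms \citep{RS}. For difference-in-differences (DiD), the changes-in-changes model of \citet{AI} removes this dependence by replacing additive time effects with unknown increasing maps.

Researchers turn to triple differences (DDD) when they suspect that regions are hit by different shocks \citep{Gruber,OM}. Units that do not qualify for the policy reveal these shocks, and their placebo effect is subtracted from the DiD of the units that do. \citet{OS} show how to do this correctly with covariates and staggered adoption. The subtraction, however, adds a second functional-form assumption: a regional shock must move both populations by the same amount. These populations differ by design. They may be young women and older men, or maize and wheat. There is little reason to expect them to respond equally to a recession or a drought, on any scale chosen in advance.

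This paper shows that DDD does not need that assumption. Each of the three fixed effects in the usual specification becomes an unknown function, so the two populations may respond to a regional shock in different nonlinear ways. The model implies that eligible and ineligible placebo effects agree up to one unknown relabeling of ranks, which we call the \emph{link}. A single $2\times2\times2$ comparison says nothing about the link. Violations of parallel trends in untreated cells do, and they generically determine it completely.

Let $K$ be the number of placebo comparisons. Two regions with three pre-treatment periods give $K=2$, as do two periods with three comparison regions. Our results describe three regimes.
\begin{center}
\begin{tabular}{lll}
\toprule
Design & Counterfactual distribution & Interval length\\
\midrule
$K\le1$, generic & not identified & \\
$K\ge2$, generic & identified & $n^{-1/2}$\\
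$K\ge2$, additive, almost all shifts & identified & $n^{-(K-1)/(2K)}$, up to logarithms\\
\bottomrule
\end{tabular}
\end{center}
Both exponents are optimal for the average effect on the treated. One confidence band attains them without being told which regime applies. It is valid in every sample size, is computable in polynomial time, and needs only a bound on overlap as input. In the generic case we also obtain an asymptotically Gaussian estimator of the whole counterfactual distribution.

\textbf{Related literature:} Work on DDD mostly maintains additivity \citep{OM,OS,Hsieh,Liu}. The closest exception is the triple changes estimator of \citet{AK}. Their restriction is the special case of our model in which both populations have the same outcome equation in the baseline period. This fixes the link by assumption, and it need not survive a change in the units of one population's outcome. \citet{Sofer} connect changes-in-changes to negative controls. \citet{FHS} use pre-event dynamics to learn the loading of a proxy in a linear model; we pursue a similar idea with an unknown function in place of a coefficient.

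Identification by iterating monotone maps goes back to \citet{DF}, who use group theory, and \citet{Torg}; see also \citet{Ishihara}. We borrow the distortion estimate of \citet{Kopell} and the principle that expanding group actions are stable \citep{Sullivan}. The rigidity of nonabelian analytic groups behind Theorem \ref{thm:id}(c) is essentially known in dynamics; see \citet{Nakai} and \citet[Section 5.2]{Navas}. We give a direct proof that also yields the expansion needed for inference. Our contributions are the reduction of DDD to this structure, the resulting identification theory, and the estimation and optimality results.

\textbf{Organization of the paper:} Section \ref{sec:frame} sets up the model, and Section \ref{sec:practice} works through an example. Section \ref{sec:theory} contains the formal results, and Section \ref{sec:end} discusses their limits. All proofs are in the Appendix.

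\section{Framework}\label{sec:frame}

Units are observed in periods $t=1,\dots,T$. Each lives in a region $S\in\{0,\dots,J\}$ and is eligible ($Q=1$) or ineligible ($Q=0$). Region $s$ enables the policy at date $e_s\in\{2,\dots,T\}\cup\{\infty\}$, and $e_0=\infty$. A region may be a state or an entire adoption cohort. The cell $(s,q,t)$ is \emph{treated} if $q=1$ and $t\ge e_s$. We write $Y_t$ for the observed outcome and $Y_t(\infty)$ for the outcome without the policy. The numbers $J$ and $T$ are fixed.

\begin{ass}{S}[Sampling]\label{a:S}
We observe $n$ independent copies of $(Y_1,\dots,Y_T,S,Q)$, and every value of $(S,Q)$ has positive probability.
\end{ass}

Juxtaposition of maps denotes composition, and all homeomorphisms and diffeomorphisms are increasing. Let $\mathcal H$ be the group of homeomorphisms of $[0,1]$.

\subsection{Parameters of interest}

Let $F_{sqt}$ be the distribution function of $Y_t(\infty)$ given $S=s$ and $Q=q$. Our target is $F_{s1t}$ in a treated cell. If $F^{\rm obs}_{s1t}$ is the distribution function of the observed outcome there, and means exist, then
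\begin{equation}\label{eq:att}
ATT(s,t)\equiv\mathbb E[Y_t-Y_t(\infty)\mid S=s,Q=1]=\int\big(F_{s1t}(y)-F^{\rm obs}_{s1t}(y)\big)\,dy .
\end{equation}
Quantile effects are also determined by these two distributions. The group-time and event-study parameters of \citet{OS} are averages of \eqref{eq:att} with identified weights. We say that \emph{outcomes are bounded} if $Y_t$ and $Y_t(\infty)$ lie in a known compact interval.

\subsection{Identification assumptions}

\begin{ass}{NA}[No anticipation or spillovers]\label{a:NA}
In every untreated cell, $Y_t=Y_t(\infty)$.
\end{ass}

\begin{ass}{NS}[Nonseparable DDD]\label{a:NS}
For some open interval $\mathcal U$,
\[
Y_t(\infty)=h_{Qt}\big(b_{St}(U_t)\big),
\]
where each $b_{st}$ is a homeomorphism of $\mathcal U$ and each $h_{qt}:\mathcal U\to\R$ is continuous and strictly increasing. Given $S=s$ and $Q=q$, the distribution function $V_{sq}$ of $U_t$ does not depend on $t$ and maps $\mathcal U$ homeomorphically onto $(0,1)$.
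\end{ass}

One can read $U_t$ as skill, $b_{st}$ as the way local conditions turn skill into productivity, and $h_{qt}$ as the way productivity is rewarded in population $q$. The functions $V_{sq}$, $b_{st}$ and $h_{qt}$ replace the three fixed effects. Taking all of them to be location shifts gives the three-way fixed effects model with a common error distribution. Taking $b_{st}=\id$ gives changes-in-changes. Serial dependence in $U_t$ and treatment effects are unrestricted. The assumption is unchanged if outcomes are recoded by a different continuous, strictly increasing map for each population and period.

The \emph{link} is $\phi=V_{01}V_{00}^{-1}\in\mathcal H$. In region $0$, it sends the rank of a latent type among ineligible units to its rank among eligible units. For inference, but not for identification, we use an overlap condition.

\begin{ass}{LO}[Latent overlap]\label{a:LO}
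For a known $L>1$, the representation in Assumption \ref{a:NS} can be chosen so that $\phi$ and $\phi^{-1}$ are $L$-Lipschitz.
\end{ass}

Equivalently, the likelihood ratio of latent types between the two populations of region $0$ lies in $[1/L,L]$.

\section{Implications for Empirical Practice}\label{sec:practice}

Take two periods, three comparison regions $s=0,1,2$, and a region $s=3$ that enables the policy in period $2$. In region $s$, let both latent distributions have mean $a_s$ and a positive continuous density on $\R$, with $a_1\ne a_2$. Set $b_{s1}=b_{02}=\id$ and
\[
b_{s2}(v)=a_s+\sigma_s(v-a_s)\ \ (s=1,2),\quad b_{32}(v)=v+\beta,\quad h_{0t}(v)=v,\quad h_{1t}(v)=\kappa v,
\]
with $\kappa,\sigma_s>0$ and $\sigma_s\neq1$. Mean outcomes are constant over time in every comparison region, so every placebo contrast of mean trends is zero. Yet the DDD estimand equals
\[
ATT(3,2)+(\kappa-1)\beta ,
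\]
whichever comparison region is used. Triple changes, with region $0$ as the comparison, has the same bias. The bias can have any size and either sign.

The distributions contain the missing information. In region $1$, the type $a_1$ is the only one that keeps its position relative to region $0$. This type can be located separately in each population, which gives one point on the graph of $\phi$. Region $2$ gives another. Compositions of the two regional changes have further fixed points, and each of these must be matched as well. We show below that such matches determine all of $\phi$, even for a researcher who does not know that the maps are linear.

\section{The econometrics of nonseparable DDD designs}\label{sec:theory}

\subsection{Identification}

Define the following elements of $\mathcal H$:
\[
A_{sqt}=F_{sqt}F_{0qt}^{-1},\qquad M^q_{st}=A_{sq1}^{-1}A_{sqt}.
\]
The map $A_{sqt}$ is the P--P plot of region $s$ against region $0$. The \emph{placebo map} $M^q_{st}$ records how this plot has moved since period $1$. It would be the identity under changes-in-changes.

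\begin{lemma}\label{lem:conj}
Under Assumption \ref{a:NS}, for all $s$ and $t$,
\begin{equation}\label{eq:conj}
M^1_{st}=\phi M^0_{st}\phi^{-1},\qquad\text{or equivalently}\qquad F_{s1t}=A_{s11}\,\phi M^0_{st}\phi^{-1}F_{01t}.
\end{equation}
Conversely, suppose that each $F_{sqt}$ maps an open interval $\mathcal Y_{qt}$ homeomorphically onto $(0,1)$ and that \eqref{eq:conj} holds for some $\phi\in\mathcal H$. Then Assumption \ref{a:NS} holds with link $\phi$.
\end{lemma}

Call $(s,t)$ a \emph{placebo comparison} if $s\ne0$, $2\le t\le T$ and $t<e_s$. There, both $M^0_{st}$ and $M^1_{st}$ are observed. Let $K$ be the number of placebo comparisons and $f_1,\dots,f_K$ the corresponding maps $M^0_{st}$. A \emph{word} is a finite composition of the \emph{letters} $f_j^{\pm1}$. Let $\Gamma$ be the group of all words, and let
\[
Z=\{z\in\mathcal H: zf_j=f_jz\text{ for all }j\}.
\]
For the rest of the paper, fix a treated cell $(s,1,t)$. Its ineligible placebo map $R=M^0_{st}$ is observed.

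\begin{theorem}[Identification]\label{thm:id}
Let Assumptions \ref{a:S}, \ref{a:NA} and \ref{a:NS} hold.
\begin{enumerate}
\item[(a)] The sharp identified set for the link is $\{\phi z:z\in Z\}$, and that for $F_{s1t}$ is
\[
\{A_{s11}\,\phi\, zRz^{-1}\phi^{-1}F_{01t}: z\in Z\}.
\]
\item[(b)] Let $K\ge2$. Among $K$-tuples of $C^2$ diffeomorphisms of $[0,1]$, there is a set $\mathcal O$, open and dense in the $C^2$ topology, on which $Z=\{\id\}$. On $\mathcal O$, the counterfactual distribution of every treated cell is point identified.
\item[(c)] If the $f_j$ are real-analytic diffeomorphisms of $[0,1]$, the link is point identified if and only if $f_if_j\neq f_jf_i$ for some $i,j$.
\item[(d)] The distribution $F_{s1t}$ is not point identified if $K=0$ and $R\ne\id$, or if $K=1$ and $Rf_1\ne f_1R$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:conj}, every choice of $(f_1,\dots,f_K,R)$ arises from some model. The conditions in (d) are open and dense, so the generic threshold is exactly $K=2$. The smoothness in (b) holds if, for each $(q,t)$, the regions have positive $C^1$ densities on a common compact interval, much as in \citet{AI}.

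\begin{remark}
With covariates $X$, all unknown functions may depend on $X$, and the theorem applies conditionally on $X$. The conditional effects should then be averaged over the covariate distribution of the treated cell, as \citet{OS} emphasize. Only marginal distributions enter the argument, so it also applies to repeated cross sections.
\end{remark}

\subsection{Estimation and inference}

\subsubsection{A confidence band that does not presume identification}

Let $\widehat F_{sqt}$ be the empirical distribution function of the observed outcomes in a cell, and let $n_{\min}$ be the smallest cell size. If $n_{\min}=0$, report trivial bounds. Otherwise, for a level $\alpha\in(0,1/2)$, set
\[
\eps=\sqrt{\frac{\log(4(J+1)T/\alpha)}{2n_{\min}}},\qquad m=\lceil1/\eps\rceil,\qquad \mathbb G=\{0,1/m,\dots,1\}.
\]
For each untreated cell, thicken the empirical P--P plot into the relation
\[
\widehat A_{sqt}=\big\{(x,x')\in\mathbb G^2:\ |x-\widehat F_{0qt}(y)|\le2\eps,\ |x'-\widehat F_{sqt}(y)|\le2\eps\text{ for some }y\in[-\infty,\infty]\big\}.
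\]
Define $\widehat M^q_{st}=\widehat A_{sq1}^{-1}\widehat A_{sqt}$ by inverting and composing relations.

A \emph{match} $p=(x,u)\in\mathbb G^2$ is a candidate point on the graph of $\phi$. Suppose that $f_j$ comes from the placebo comparison $(s_j,t_j)$. A match $p'=(x',u')$ is a \emph{successor} of $p$ under $f_j$ if $(x,x')\in\widehat M^0_{s_jt_j}$ and $(u,u')\in\widehat M^1_{s_jt_j}$. For the letter $f_j^{-1}$, use the inverse relations. Two matches are \emph{compatible} if
\begin{equation}\label{eq:comp}
u'-u\le L(x'-x)_++(L+1)\eps,\qquad x'-x\le L(u'-u)_++(L+1)\eps,
\end{equation}
and the same holds with $p$ and $p'$ exchanged. Let $\mathcal W$ be the largest set of ordered pairs of matches such that, for each $(p,p')\in\mathcal W$:
\begin{enumerate}
\item[(W1)] the matches $p$, $p'$, $(0,0)$ and $(1,1)$ are pairwise compatible;
\item[(W2)] $(p',p)$ and $(p,p)$ belong to $\mathcal W$;
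\item[(W3)] under every letter, $p$ has a successor $p''$ with $(p'',p')\in\mathcal W$.
\end{enumerate}
These properties are preserved by unions, so $\mathcal W$ exists. To compute it, start from all $(m+1)^4=O(n^2)$ pairs and delete violators until none remains. This is a local consistency algorithm in the sense of \citet{Mack}, and it takes polynomial time.

For $y\in\R$, let $B(y)$ be the set of $w\in\mathbb G$ for which some $((x,u),(x',u'))\in\mathcal W$ satisfies
\begin{equation}\label{eq:band}
|u-\widehat F_{01t}(y)|\le2\eps,\qquad (x,x')\in\widehat M^0_{st},\qquad (u',w)\in\widehat A_{s11}.
\end{equation}
The band is $\mathcal C(y)=[\min B(y)-\eps,\max B(y)+\eps]$. If some $B(y)$ is empty, we reject the model and report empty sets. With bounded outcomes, we obtain an interval for $ATT(s,t)$ by inserting the endpoints of $\mathcal C(y)$ and $\widehat F_{s1t}(y)\pm\eps$ into \eqref{eq:att} and integrating over the outcome range. Let $\rad(y)$ be the largest distance from $F_{s1t}(y)$ to a point of $\mathcal C(y)$, or zero if the band is empty.

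The next condition is used only to study precision.

\begin{ass}{SE}[Separation and expansion]\label{a:SE}
The maps $A_{sqt}$ of untreated cells are $C^1$ diffeomorphisms of $(0,1)$, and:
\begin{enumerate}
\item[(i)] whenever $0<x<x'<1$, some $\gamma\in\Gamma$ has $\gamma(x)<x$ and $\gamma(x')>x'$;
\item[(ii)] there is a compact $D_0\subset(0,1)$ such that, for each $x\in(0,1)$, some $\gamma\in\Gamma$ has $\gamma(x)\in D_0$ and $\gamma'(x)>1$.
\end{enumerate}
We say that SE$^+$ holds if, in addition, these maps $A_{sqt}$ are $C^1$ diffeomorphisms of $[0,1]$, and at each endpoint some $f_j$ has slope different from one.
\end{ass}

\begin{proposition}\label{prop:se}
Conditions (i) and (ii) hold in each of the following cases.
\begin{enumerate}
\item[(a)] $(f_1,\dots,f_K)\in\mathcal O$. In this case the slope condition in SE$^+$ also holds.
\item[(b)] The $f_j$ are real-analytic diffeomorphisms of $[0,1]$ that do not all commute and have no common fixed point in $(0,1)$.
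\item[(c)] For some $C^1$ diffeomorphism $H:\R\to(0,1)$, the maps $H^{-1}f_jH$ are affine and do not all commute.
\end{enumerate}
\end{proposition}

Case (c) covers location--scale shocks, including the example of Section \ref{sec:practice}.

\begin{theorem}[Validity and the parametric rate]\label{thm:band}
Let Assumptions \ref{a:S}, \ref{a:NA}, \ref{a:NS} and \ref{a:LO} hold.
\begin{enumerate}
\item[(a)] For every $n$ and $K$, with probability at least $1-\alpha$, we have $F_{s1t}(y)\in\mathcal C(y)$ for all $y$ and all treated cells. With bounded outcomes, all ATT intervals cover on the same event.
\item[(b)] Under Assumption \ref{a:SE}, $\rad(y)=O_p(n^{-1/2})$ uniformly on compact subsets of $h_{1t}(\mathcal U)$.
\item[(c)] Under SE$^+$, $\sup_y\rad(y)=O_p(n^{-1/2})$. With bounded outcomes, the ATT interval has length $O_p(n^{-1/2})$.
\end{enumerate}
\end{theorem}

The ATT involves the unrestricted mean of the treated outcome, so its rate cannot be improved. Generically, then, leaving the link unspecified costs nothing in terms of rates.

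\subsubsection{Optimal inference when the data are additive}

Shifts commute, so the additive model falls outside Assumption \ref{a:SE}. Since it is the usual benchmark, we determine what can be learned there by a researcher who does not impose it.

\begin{ass}{ADD}[Additivity on unknown scales]\label{a:ADD}
$Y_t(\infty)=h_{Qt}(a_{SQ}+\beta_{St}+\nu_t)$, with each $h_{qt}$ continuous and strictly increasing. The $\nu_t$ are independent of each other and of $(S,Q)$. Their common distribution function $H$ has a positive $C^1$ density on $\R$, with $|(\log H')'|\le C_H$.
\end{ass}

Logistic errors are an example. Let $\tau_{st}=(\beta_{0t}-\beta_{01})-(\beta_{st}-\beta_{s1})$. Collect these shifts over the placebo comparisons in $\tau\in\R^K$, and write $\tau_*$ for the shift of the target cell.

\begin{theorem}[Optimal rate under additivity]\label{thm:add}
Let $K\ge2$ and $r_n=n^{-(K-1)/(2K)}$. For Lebesgue almost every $(\tau,\tau_*)$, the following holds in any model that satisfies Assumptions \ref{a:S}, \ref{a:NA} and \ref{a:ADD} with these shifts.
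\begin{enumerate}
\item[(a)] Assumptions \ref{a:NS} and \ref{a:LO} hold, $F_{s1t}$ is point identified, and $\sup_y\rad(y)=O_p(r_n\log^2n)$. With bounded outcomes, the length of the ATT interval obeys the same bound.
\item[(b)] Let $\vartheta$ be $F_{s1t}(y)$ for a fixed $y\in h_{1t}(\R)$, or $ATT(s,t)$ with bounded outcomes. Let $I_n$ be any interval that covers $\vartheta$ with probability at least $1-\alpha$ in all models satisfying Assumptions \ref{a:S}, \ref{a:NA}, \ref{a:NS} and \ref{a:LO} (and the outcome bounds, for the ATT). Then, in the given additive model,
\[
\liminf_{n\to\infty}\mathbb P\big(\operatorname{length}(I_n)\ge r_n\log^{-5}n\big)\ge1-2\alpha .
\]
\end{enumerate}
\end{theorem}

The exponent is $1/4$ with two placebo comparisons, $1/3$ with three, and $0.475$ with twenty. When regions are cohorts, $K=\sum_{s\ne0}(e_s-2)$, so staggered designs can come close to the parametric rate. In the additive analysis of \citet{OS}, additional comparison groups lower the variance. Here they improve the rate of convergence.

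\subsubsection{An asymptotically normal estimator}

For a word $\gamma$, let $\kappa_\gamma=\phi\gamma^{-1}\phi^{-1}$. This is the inverse of the same word formed from the eligible placebo maps, so it is observed. Moreover, $\phi=\kappa_\gamma\phi\gamma$, and this equation is locally a contraction in $\phi$ where $\gamma$ expands. We estimate $\phi$ by iterating it.

Let $\widetilde\gamma$, $\widetilde\kappa_\gamma$, $\widetilde R$ and $\widetilde A_{s11}$ be obtained by replacing every distribution and quantile function with its empirical version. Let $\widehat d_\gamma(x)$ be the difference quotient of $\widetilde\gamma$ over $[x-n^{-1/4},x+n^{-1/4}]\cap[0,1]$. On words of length at most $\ell$, take weights $\widehat\chi_\gamma(x)$ that are proportional to $(\widehat d_\gamma(x)-1)_+$ and sum to one. Use equal weights if all these terms vanish. Iterate
\begin{equation}\label{eq:iter}
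\psi_{k+1}(x)=\sum_\gamma\widehat\chi_\gamma(x)\cdot\widetilde\kappa_\gamma\big(\psi_k(\widetilde\gamma(x))\big).
\end{equation}
To start, recompute $\mathcal W$ with the smallest $\eps\in\{2^in^{-1/2}:i\ge0\}$ for which every grid point occurs in each coordinate of some surviving match. Let $\psi_0(x)$ be the smallest $u$ matched to the grid point nearest to $x$. Set $\widehat\phi=\psi_{N_n}$ for any $N_n\to\infty$. Exchanging the two populations gives an estimator $\widehat\phi^{-}$ of $\phi^{-1}$. Finally, let
\[
\widetilde F_{s1t}=\widetilde A_{s11}\,\widehat\phi\,\widetilde R\,\widehat\phi^{-}\widehat F_{01t}.
\]

\begin{theorem}[Asymptotic normality]\label{thm:can}
Let Assumptions \ref{a:S}, \ref{a:NA}, \ref{a:NS}, \ref{a:LO} and SE$^+$ hold, with $\phi\in C^1[0,1]$. For every sufficiently large fixed $\ell$, the process $\sqrt n(\widetilde F_{s1t}-F_{s1t})$ converges weakly in the supremum norm to a tight centered Gaussian process. With bounded outcomes, the plug-in estimator of $ATT(s,t)$, integrated over the outcome range, is $\sqrt n$-consistent and asymptotically normal.
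\end{theorem}

\section{Concluding remarks}\label{sec:end}

A DDD design need not assume how regional shocks carry over from ineligible to eligible units. Two placebo comparisons generically reveal this, and one procedure gives valid, rate-optimal inference in both the generic and the additive case.

The results have limits. Like changes-in-changes, the model requires continuous outcomes and a scalar latent variable. It neither implies nor is implied by DDD parallel trends in means. Regional shocks are treated as fixed. Coverage of the band is uniform over the model, but the rates and the Gaussian limit are pointwise, and precision can be poor when the placebo maps nearly commute. The band is conservative, and we have not studied its numerical performance. Efficiency bounds and inference with continuous covariates remain open.

\appendix
\section{Proofs of Main Results}

We start with two auxiliary lemmas. Constants $c,C>0$ may depend on the population, but not on the sample.

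\begin{lemma}\label{lem:fs}
Let $\Gamma$ be a group of $C^1$ diffeomorphisms of a possibly unbounded interval $(a,b)$, with no common fixed point. Suppose that $f,g\in\Gamma$ and $x_0\in(a,b)$ have the following properties. On $(a,x_0]$, the displacements $d_f(x)=x-f(x)$ and $d_g(x)=x-g(x)$ are positive, and $\log f'$ and $\log g'$ have bounded variation. Moreover, $d_g(x)/d_f(x)\to0$ as $x\downarrow a$. Then:
\begin{enumerate}
\item[(i)] for all $x<x'$, some $\gamma\in\Gamma$ has $\gamma(x)<x$ and $\gamma(x')>x'$;
\item[(ii)] for all $x'$, $\ \sup\{\gamma'(x'):\gamma\in\Gamma,\ \gamma(x')\in[g(x_0),x_0]\}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The infimum of every orbit is $a$, because otherwise it would be a common fixed point. Conjugating in (i), and using the chain rule in (ii), we may therefore assume that $x'\le g(x_0)$.

Let $V$ bound both variations. Take $k\in\{f,g\}$ and $y\le x_0$. The intervals $k^i([k(y),y])$, $i\ge0$, have disjoint interiors, so $\log(k^n)'$ oscillates by at most $V$ on $[k(y),y]$. By the mean value theorem,
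\begin{equation}\label{eq:dist}
e^{-V}\frac{d_k(k^n(y))}{d_k(y)}\le(k^n)'(v)\le e^{V}\frac{d_k(k^n(y))}{d_k(y)}\qquad\text{for }v\in[k(y),y].
\end{equation}
Put $x_n=f^n(x')$, which decreases to $a$. The intervals $g^i((g(x_0),x_0])$, $i\ge0$, partition $(a,x_0]$. Hence there is $i_n\ge0$ such that $\gamma_n=g^{-i_n}f^n$ sends $x'$ to a point $y_n\in(g(x_0),x_0]$. By \eqref{eq:dist},
\[
\gamma_n'(x')=\frac{(f^n)'(x')}{(g^{i_n})'(y_n)}\ge e^{-2V}\,\frac{d_g(y_n)}{d_f(x')}\,\frac{d_f(x_n)}{d_g(x_n)}\longrightarrow\infty .
\]
This proves (ii).

For (i), note that $\gamma_n(x')>x'$. Suppose that $\gamma_n(x)\ge x$ for all $n$. Fix $N$ with $g^N(x_0)\le x$. Then $\gamma_n(x)\ge g^N(y_n)$, and applying $g^{i_n}$ gives $f^n(x)\ge g^N(x_n)$. Since $g'$ is bounded on $(a,x_0]$, we have $d_g(g(y))\le Cd_g(y)$ there. Thus
\[
f^n(x')-f^n(x)\le\sum_{i<N}d_g(g^i(x_n))\le Cd_g(x_n).
\]
Integrating \eqref{eq:dist} over $[\max\{x,f(x')\},x']$ shows that the left side is at least $c\,d_f(x_n)$. This contradicts $d_g/d_f\to0$.
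\end{proof}

Define $\mathcal O$ as the set of $K$-tuples of $C^2$ diffeomorphisms of $[0,1]$ for which $f_1$ and $f_2$ have no common fixed point in $(0,1)$, and $(f_1f_2)''\ne(f_2f_1)''$ at both endpoints.

\begin{lemma}\label{lem:O}
The set $\mathcal O$ is open and dense. On $\mathcal O$, at each endpoint, $f_1$ or $f_2$ has slope different from one.
\end{lemma}

\begin{proof}
At an endpoint, the chain rule gives
\begin{equation}\label{eq:jet}
(f_1f_2)''-(f_2f_1)''=f_1''\cdot f_2'\cdot(f_2'-1)-f_2''\cdot f_1'\cdot(f_1'-1).
\end{equation}
This proves the claim about slopes. A map whose slope at an endpoint is not one has no other fixed point in some neighborhood of that endpoint, and the same neighborhood works for all $C^1$-close maps. Off these two neighborhoods, $\max\{|f_1-\id|,|f_2-\id|\}$ has a positive minimum. Hence $\mathcal O$ is open.

For density, approximate $f_1$ by a polynomial diffeomorphism whose endpoint slopes differ from one. It has finitely many fixed points. Perturb $f_2$ so that it moves each of those in $(0,1)$. Then perturb $f_2''$ at the endpoints to make \eqref{eq:jet} nonzero.
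\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:conj}}]
We have $F_{sqt}=V_{sq}b_{st}^{-1}h_{qt}^{-1}$ on $h_{qt}(\mathcal U)$. Therefore $A_{sqt}=V_{sq}b_{st}^{-1}b_{0t}V_{0q}^{-1}$ and
\[
M^q_{st}=V_{0q}\,\big(b_{01}^{-1}b_{s1}b_{st}^{-1}b_{0t}\big)\,V_{0q}^{-1}.
\]
The middle factor does not depend on $q$. Together with $F_{s1t}=A_{s11}M^1_{st}F_{01t}$, this gives \eqref{eq:conj}.

For the converse, take $\mathcal U=(0,1)$ and
\[
b_{st}=A_{s0t}^{-1},\quad h_{0t}=F_{00t}^{-1},\quad h_{1t}=F_{01t}^{-1}\phi,\quad V_{s0}=\id,\quad V_{s1}=A_{s11}\phi A_{s01}^{-1}.
\]
Then $V_{s0}b_{st}^{-1}h_{0t}^{-1}=F_{s0t}$ and $V_{s1}b_{st}^{-1}h_{1t}^{-1}=A_{s11}\phi M^0_{st}\phi^{-1}F_{01t}=F_{s1t}$. So $U_t=b_{St}^{-1}h_{Qt}^{-1}(Y_t(\infty))$ has distribution function $V_{sq}$ in each cell. The link is $V_{01}=\phi$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:se}}]
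In each case we exhibit $f$ and $g$ for Lemma \ref{lem:fs}. Either map is replaced by its inverse if necessary, so that it lies below the diagonal near the left endpoint.

(a) Let $f\in\{f_1,f_2\}$ have $f'(0)\neq1$, and let $g=(f_2f_1)^{-1}f_1f_2$. Then $g'(0)=1$ and $g''(0)\ne0$. So $d_f$ has order $x$ and $d_g$ has order $x^2$. The slope condition is in Lemma \ref{lem:O}.

(b) Take two generators that do not commute, and let $g\ne\id$ be their commutator. Let $f$ be the one for which $f-\id$ vanishes at $0$ to the lower order, say $k$. If $k=1$, then $g'(0)=1$. If $k\ge2$, both generators have the form $x+c_0x^k+O(x^{k+1})$, and the coefficient $c_0\in\R$ is additive under composition. In either case $g-\id$ vanishes to an order greater than $k$. This order is finite by analyticity, so $g$ has no fixed point just to the right of $0$.

(c) Work on $\R$. Affine maps with a common fixed point commute, so there is no such point. Some generator $f$ has slope different from one, and some commutator $g$ is a nonzero translation. At $-\infty$, $d_f$ diverges while $d_g$ is constant. Both conclusions of Lemma \ref{lem:fs} are preserved by the change of variable $H$.
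\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:id}}]
(a) The link $\psi$ of any model that fits the data satisfies $\psi f_j\psi^{-1}=\phi f_j\phi^{-1}$ for all $j$, since both sides equal an observed eligible placebo map. Thus $\psi=\phi z$ with $z\in Z$, and \eqref{eq:conj} gives its counterfactual.

Conversely, take $\psi=\phi z$ with $z\in Z$. Leave all observed variables unchanged. In each treated cell, draw the missing $Y_t(\infty)$ from $A_{s11}\psi M^0_{st}\psi^{-1}F_{01t}$. Then \eqref{eq:conj} holds with $\psi$ in all cells, and Lemma \ref{lem:conj} supplies a model with link $\psi$.

(b) By Lemma \ref{lem:O} and Proposition \ref{prop:se}, it suffices to show that SE(i) implies $Z=\{\id\}$. If $z\in Z$ is not the identity, then, after inverting $z$ if necessary, $x'=z(x)>x$ for some $x$. Every $\gamma$ with $\gamma(x)<x$ then has $\gamma(x')=z(\gamma(x))<x'$. This contradicts SE(i).

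(c) If the $f_j$ commute, then $Z$ contains $\Gamma$, and $Z=\mathcal H$ when $\Gamma$ is trivial. So $Z\ne\{\id\}$. If they do not commute, analyticity implies that they have finitely many common fixed points. Each $z\in Z$ permutes these points in an increasing way, and so fixes them. Between two consecutive ones, the generators still fail to commute, again by analyticity. Proposition \ref{prop:se}(b) and the argument in (b), applied to each such interval, give $z=\id$.

(d) By (a), we need $z\in Z$ with $zR\ne Rz$. If $K=1$, take $z=f_1$. If $K=0$ and $R(x)\ne x$, take any $z$ that fixes $x$ and moves $R(x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:band}}]
(a) The empirical distribution function of $N$ independent draws has uniform error above $\eps$ with probability at most $2e^{-2N\eps^2}$ \citep{Massart}. Condition on the cell memberships and take a union bound. With probability at least $1-\alpha$, all $2(J+1)T$ errors are at most $\eps$. We work on this event.

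Let $[x]$ be the grid point nearest to $x$, with a fixed rule for ties, so that $|[x]-x|\le\eps/2$. Each relation $\widehat A$ contains $([x],[A(x)])$ for all $x$. The same follows for inverses and compositions. Consider the set of all pairs of matches of the form $([x],[\phi(x)])$. It satisfies (W1) by Assumption \ref{a:LO}, (W2) trivially, and (W3) by \eqref{eq:conj}. It is therefore contained in $\mathcal W$. Now round the points
\[
u=F_{01t}(y),\quad x=\phi^{-1}(u),\quad x'=R(x),\quad u'=\phi(x'),\quad w=A_{s11}(u')=F_{s1t}(y).
\]
The rounded points satisfy \eqref{eq:band}, so $[F_{s1t}(y)]\in B(y)$. The claim for the ATT follows from \eqref{eq:att}.

(b) and (c). Put $\delta=2\eps+\max\|\widehat F_{sqt}-F_{sqt}\|_\infty$, where the maximum is over untreated cells. Then $\delta=O_p(n^{-1/2})$. The rest of the argument is deterministic and holds for any choice of $\eps$. Let
\[
\mathcal P=\{p:(p,p)\in\mathcal W\},\qquad \Delta(x,u)=|\phi^{-1}(u)-x|.
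\]

\textsc{Step 1: following a word.} Every point of a relation $\widehat A$ is within $\delta$, in each coordinate, of the graph of $A$. Take $p=(x,u)\in\mathcal P$ and a word $\gamma$. Applying (W3) letter by letter, and then (W2), gives a match $p_\gamma=(x_\gamma,u_\gamma)\in\mathcal P$ that is compatible with $p$. For fixed $\gamma$, uniform continuity of the maps $A^{\pm1}$ shows that
\begin{equation}\label{eq:track}
|x_\gamma-\gamma(x)|+|\phi^{-1}(u_\gamma)-\gamma(\phi^{-1}(u))|
\end{equation}
tends to zero with $\delta$, uniformly in $p$. These maps are Lipschitz on compact subsets of $(0,1)$. So, for small $\delta$, \eqref{eq:track} is at most $C\delta$ when $x$ and $u$ lie in a fixed such subset. Under SE$^+$, this bound holds for all $p$.

\textsc{Step 2: consistency.} We claim that $\max_{\mathcal P}\Delta\to0$ as $\delta\to0$, uniformly over samples. Otherwise, there is a sequence of samples with $\delta\to0$ and surviving matches converging to some $(x,u)$ with $v=\phi^{-1}(u)\ne x$. Compatibility with $(0,0)$ and $(1,1)$ shows that if one of $x,u$ is an endpoint, both equal that endpoint. Hence $x,v\in(0,1)$. For each $\gamma$, pass to the limit in \eqref{eq:comp} for the pair $(p,p_\gamma)$:
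\[
\phi(\gamma(v))-\phi(v)\le L(\gamma(x)-x)_+,\qquad \gamma(x)-x\le L\big(\phi(\gamma(v))-\phi(v)\big)_+ .
\]
Thus $\gamma(v)>v$ if and only if $\gamma(x)>x$. This contradicts SE(i).

\textsc{Step 3: the rate for the link.} For (b), let $D\subset(0,1)$ be any compact interval that contains $D_0$ in its interior. For (c), let $D=[0,1]$. Each $x\in D$ has a word with $\gamma'(x)>1$ and with $\gamma(x)$ in the interior of $D$ relative to $[0,1]$. At an endpoint, a single letter will do.

By compactness, there are $\rho>1$, $r>0$ and finitely many words with the following property. For each $x\in D$, one of these words has $\gamma'\ge\rho$ within distance $r$ of $x$, and all points of $[0,1]$ within distance $r$ of $\gamma(x)$ lie in $D$.

Let $p=(x,u)$ maximize $\Delta$ over the matches in $\mathcal P$ with $x\in D$, if there are any, and let $\gamma$ be the word for $x$. For small $\delta$, Steps 1 and 2 give $x_\gamma\in D$ and $\Delta(p)\le r$. Hence
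\[
\Delta(p)\ge\Delta(p_\gamma)\ge|\gamma(\phi^{-1}(u))-\gamma(x)|-C\delta\ge\rho\Delta(p)-C\delta .
\]
It follows that $\Delta\le C\delta/(\rho-1)$ for all matches in $\mathcal P$ with $x\in D$.

\textsc{Step 4: the rate for the band.} Take points as in \eqref{eq:band}. In case (b), Step 2 and uniform continuity keep $u,x,x',u'$ in a fixed compact subset of $(0,1)$ for small $\delta$, and we choose $D$ to contain it. In both cases we obtain, in turn and up to errors of order $\delta$,
\[
u=F_{01t}(y),\quad x=\phi^{-1}(u),\quad x'=R(x),\quad u'=\phi(x'),\quad w=A_{s11}(u').
\]
All maps involved are Lipschitz on the relevant sets. By \eqref{eq:conj}, $|w-F_{s1t}(y)|\le C\delta$. Integration gives the claim for the ATT.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:add}}]
For $\sigma\in\R$, let $T_\sigma(x)=H(H^{-1}(x)+\sigma)$. This map is $e^{C_H|\sigma|}$-Lipschitz. Also, $H'$ and $H''$ are bounded, since $|H''|\le C_HH'$. Assumption \ref{a:NS} holds with $b_{st}(v)=v+\beta_{St}$. Each $A_{sqt}$ has the form $T_\sigma$, and $M^0_{st}=M^1_{st}=T_{\tau_{st}}$. By Lemma \ref{lem:conj} we may take $\phi=\id$, so Assumption \ref{a:LO} holds.

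Let $d=K-1$ and $\theta=(\tau_1/\tau_K,\dots,\tau_d/\tau_K)$. In this proof, $\|\cdot\|$ is the supremum distance to the nearest integer point. By the Borel--Cantelli lemma, for almost every $\tau$ there is $c>0$ with
\begin{equation}\label{eq:dio}
\|\ell\theta\|\ge c\,(\ell\log^2 2\ell)^{-1/d}\qquad\text{for all integers }\ell\ge1 .
\end{equation}
Fix such a $\tau$.

(a) The numbers $k\cdot\tau$, $k\in\Z^K$, are dense in $\R$. So $R$ is a pointwise limit of words and commutes with every $z\in Z$. Theorem \ref{thm:id}(a) gives point identification.

Define $\delta$ as in the preceding proof. We claim that, for all $k\in\Z^K$ with $|k\cdot\tau-\tau_*|\le1$,
\begin{equation}\label{eq:oracle}
\sup_y\rad(y)\le C\zeta,\qquad\text{where }\zeta=|k\cdot\tau-\tau_*|+(1+|k|_1)\delta .
\end{equation}
Write $k\cdot\tau$ as a sum of $|k|_1$ terms $\pm\tau_j$. Order them by adding a positive term when the running sum is nonpositive, and a negative term otherwise, until one kind runs out. All partial sums are then bounded by $|\tau_*|+1+\max_j|\tau_j|$.

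Take points as in \eqref{eq:band}. Use (W3) to move $(x,u)$ along this word to a match $(\bar x,\bar u)$ that is compatible with $(x',u')$. Each letter introduces an error of at most $C\delta$. The remaining letters compose to a map $T_\sigma$ with $\sigma$ bounded, so they magnify this error by a bounded factor. Summing the errors gives
\[
|\bar x-R(x)|+|\bar u-R(u)|\le C\zeta.
\]
Since $|x'-R(x)|\le C\delta$, we get $|x'-\bar x|\le C\zeta$. Compatibility then gives $|u'-\bar u|\le C\zeta$, so $|u'-R(u)|\le C\zeta$. As $F_{s1t}=A_{s11}RF_{01t}$, this proves \eqref{eq:oracle}.

We now use the classical transference theorem (\citealp[Chapter V]{Cassels}; \citealp[Lemma 3]{BL}). It provides a constant $c_d$ with the following property. If $\|\ell\theta\|\ge c_d/X$ for all integers $1\le\ell\le N$, then for every $\xi\in\R$ there is $k'\in\Z^d$ with $|k'|_\infty\le X$ and $\|k'\cdot\theta-\xi\|\le c_d/N$.

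By \eqref{eq:dio}, we may take $X=C(N\log^22N)^{1/d}$. With $\xi=\tau_*/\tau_K$, we obtain $k\in\Z^K$ such that $|k|_1\le CX$ and $|k\cdot\tau-\tau_*|\le C/N$. For small $\delta$, the choice $N=\lceil\delta^{-d/(d+1)}\rceil$ gives $\zeta\le C\delta^{(K-1)/K}\log^2(1/\delta)$. This proves (a).

(b) We construct a nearby distribution at which $\vartheta$ is not identified.

\textsc{Step 1: a common period.} By Dirichlet's theorem, for each $i\ge1$ there is a least integer $\ell_i\in[1,2^i]$ with $\|\ell_i\theta\|\le2^{-i/d}$. By \eqref{eq:dio}, $\ell_i\ge c2^i/i^2$. Put $\lambda_i=|\tau_K|/\ell_i$. Then
\[
c2^{-i}\le\lambda_i\le Ci^22^{-i},\qquad \operatorname{dist}(\tau_j,\lambda_i\Z)\le Ci^22^{-iK/(K-1)}\quad\text{for all }j.
\]
In any bounded interval, the set of $\tau_*$ with $|\sin(2\pi\tau_*/\lambda_i)|<i^{-2}$ has measure $O(i^{-2})$. So almost every $\tau_*$ satisfies $|\sin(2\pi\tau_*/\lambda_i)|\ge i^{-2}$ for all large $i$. Fix such a $\tau_*$.

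Let $i=i(n)$ be the least positive integer with $i^22^{-iK/(K-1)}\le n^{-1/2}/\log n$, and write $\lambda=\lambda_i$. Then $i$ has order $\log n$, and
\begin{equation}\label{eq:lambda}
\lambda\ge c\,r_n(\log n)^{-3(K-1)/K}.
\end{equation}

\textsc{Step 2: the nearby distribution.} Change $\beta_{st}$ at the placebo comparisons so that each $\tau_j$ moves to the nearest point of $\lambda\Z$. Keep fixed the conditional law of the treated outcomes given $(S,Q)$ and the observed untreated outcomes. This leaves $\tau_*$, $A_{s11}$ and $F_{01t}$ unchanged. Let $P$ and $P'$ be the old and new laws of one observation. The location family of $H$ has Fisher information at most $C_H^2$, so the squared Hellinger distance between $P$ and $P'$ is $O(1/(n\log^2n))$. The total variation distance between their $n$-fold products therefore tends to zero.

\textsc{Step 3: other links.} Fix $\eta\in(0,1-1/L)$. For $\omega\in[0,1]$, let
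\[
z_\omega(v)=v+\frac{\eta\lambda}{2\pi}\sin2\pi(v/\lambda+\omega).
\]
This map commutes with translation by $\lambda$. By Theorem \ref{thm:id}(a), both $\id$ and $Hz_\omega H^{-1}$ are links of models that generate $P'$. The derivative of the latter lies between $(1-\eta)e^{-C_H\lambda}$ and $(1+\eta)e^{C_H\lambda}$, so it satisfies Assumption \ref{a:LO} for large $n$. The supports of the untreated outcomes are unchanged.

Write $A_{s11}=T_\sigma$ and $v=H^{-1}(F_{01t}(y))$. The two counterfactual distribution functions at $y$ are $H(v+\tau_*+\sigma)$ and $H(v+\tau_*+\sigma+D_\omega(v))$, where
\[
D_\omega(v)=z_\omega(z_\omega^{-1}(v)+\tau_*)-v-\tau_*=\frac{\eta\lambda}{2\pi}\big[\sin2\pi(\xi+\tau_*/\lambda)-\sin2\pi\xi\big]
\]
and $\xi=z_\omega^{-1}(v)/\lambda+\omega$. We have $v/\lambda+\omega=\xi+(\eta/2\pi)\sin2\pi\xi$. Hence, for fixed $v$, $d\omega=(1+\eta\cos2\pi\xi)\,d\xi$, and
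\[
\int_0^1D_\omega(v)\,d\omega=\frac{\eta^2\lambda}{4\pi}\sin(2\pi\tau_*/\lambda).
\]
The difference between the two values of $\vartheta$ is the integral of the difference between the two distribution functions against a finite measure $\mu$. Here $\mu$ is a point mass, or Lebesgue measure on $h_{1t}(\R)$. Since $|D_\omega|\le\lambda$, Taylor's theorem shows that the average of this difference over $\omega$ is
\[
\frac{\eta^2\lambda}{4\pi}\sin(2\pi\tau_*/\lambda)\int H'(v+\tau_*+\sigma)\,d\mu(y)+O(\lambda^2).
\]
The integral is a positive constant, and $\lambda i^2\to0$. So, for large $n$ and some $\omega$, the two values differ by at least $c\lambda i^{-2}$. By \eqref{eq:lambda}, this eventually exceeds $r_n\log^{-5}n$.

Under $P'$, the interval $I_n$ contains both values with probability at least $1-2\alpha$. By Step 2, it does so under $P$ with probability at least $1-2\alpha-o(1)$.
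\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:can}}]
For each untreated cell, let $\widehat G_{sqt}$ be the empirical distribution function of the ranks $F_{sqt}(Y_t)$. By Donsker's theorem, the vector $\mathbb B_n$ of processes $\sqrt n(\widehat G_{sqt}-\id)$ converges to a centered Gaussian process with continuous paths. With bounded outcomes, this convergence is joint with that of the treated sample mean.

Call an estimator $\widetilde f:[0,1]\to[0,1]$ of a $C^1$ map $f$ \emph{linear} if $\sqrt n(\widetilde f-f)=\Lambda\mathbb B_n+o_p(1)$ uniformly, for a bounded linear operator $\Lambda$ that preserves continuity. The scaled error of a linear estimator is asymptotically equicontinuous. Together with a first-order expansion, this shows that compositions of linear estimators are linear. The uniform empirical and quantile functions are linear, and $\widetilde A_{sqt}=\widehat G_{sqt}A_{sqt}\widehat G_{0qt}^{-1}$, with a symmetric formula for the estimator of $A_{sqt}^{-1}$. Thus $\widetilde\gamma$, $\widetilde\kappa_\gamma$, $\widetilde R$ and $\widetilde A_{s11}$ are linear. Since $\widehat F_{01t}=\widehat G_{01t}F_{01t}$, it suffices to prove that $\widehat\phi$ and $\widehat\phi^-$ are linear.

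By Step 3 of the proof of Theorem \ref{thm:band}, every $x\in[0,1]$ has a word of bounded length with $\gamma'(x)\ge\rho>1$. Chaining such words gives derivatives above $L^2$, so the eligible maps $\phi\gamma\phi^{-1}$ also expand at every point. Take $\ell$ large enough for both populations. By symmetry, we treat only $\widehat\phi$.

Uniformly in $x$, $\widehat d_\gamma$ converges in probability to $\gamma'$. So $\widehat\chi_\gamma$ converges uniformly to continuous weights $\chi_\gamma$ proportional to $(\gamma'-1)_+$. Define
\[
(\mathcal KE)(x)=\sum_\gamma\frac{\chi_\gamma(x)}{\gamma'(x)}\,E(\gamma(x)),
\]
and let $\widehat{\mathcal K}$ be the same operator with $E(\widetilde\gamma(x))$ in place of $E(\gamma(x))$. In the supremum norm, both have norm at most $\varrho=\max_x\sum_\gamma\chi_\gamma(x)/\gamma'(x)<1$.

Let $E_k=\sqrt n(\psi_k-\phi)/\phi'$. By the proof of Theorem \ref{thm:band}(a), the search for $\eps$ stops no later than when $\eps$ exceeds every empirical error. Thus $\delta=O_p(n^{-1/2})$, and Step 3 gives $\|E_0\|_\infty=O_p(1)$.

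Differentiating $\kappa_\gamma\phi\gamma=\phi$ gives $\kappa_\gamma'(\phi(\gamma(x)))\cdot\phi'(\gamma(x))=\phi'(x)/\gamma'(x)$. Expand each term of \eqref{eq:iter} around $\phi(\widetilde\gamma(x))$. Asymptotic equicontinuity of $\sqrt n(\widetilde\kappa_\gamma-\kappa_\gamma)$ and uniform continuity of the derivatives yield
\[
E_{k+1}=G_n+\widehat{\mathcal K}E_k+o_p(1),\qquad G_n=\sum_\gamma\frac{\chi_\gamma}{\phi'}\cdot\sqrt n\,(\widetilde\kappa_\gamma\phi\widetilde\gamma-\phi).
\]
For each fixed $M$, the remainder is uniform over all inputs with $\|E_k\|_\infty\le M$. For large $M$, with probability close to one, we have $\|E_0\|_\infty\le M$ and $\|G_n\|_\infty+1\le(1-\varrho)M$, and the remainder is at most one. All iterates then stay in this ball, and so
\[
E_{N_n}=\sum_{k<N_n}\widehat{\mathcal K}^kG_n+o_p(1).
\]
For fixed $k$, induction and asymptotic equicontinuity of $G_n$ give $\widehat{\mathcal K}^kG_n=\mathcal K^kG_n+o_p(1)$. The tails of both series are geometrically small. Hence $E_{N_n}=(I-\mathcal K)^{-1}G_n+o_p(1)$, and $\widehat\phi$ is linear. The result for the ATT follows by integrating over the bounded outcome range.
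\end{proof}

\end{document}
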